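\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\def\C{\mathbb C}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\eps{\varepsilon}
\def\Z{\mathcal Z}
\def\G{\mathcal G}
\def\acr{\operatorname{across}}
\def\aro{\operatorname{around}}

\title{Uniform convergence of critical Liouville first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_h^\eps$ be Liouville first passage percolation at the critical parameter $\xi_c$, which corresponds to Liouville quantum gravity with $\gamma=2$. After normalisation, it is known to converge in the topology of lower semicontinuous functions. We prove that the convergence is uniform on compact sets, in probability and in $L^p$ for $p<2/\xi_c$. This settles a problem left open by Ding and Gwynne \cite{DG4}. Distances are bounded by {\it discounted tree sums}, which we control through local times along all rays, following A\"id\'ekon, Hu and Shi \cite{AHS}.
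\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the Gaussian free field on $\C$, with covariance $\log\frac{\max(|z|,1)\max(|w|,1)}{|z-w|}$. We write $h_r(z)$ for its average on the boundary of the disc $B(z,r)$, so that $h_1(0)=0$, and $h^*_\eps$ for its convolution with the kernel $(\pi\eps^2)^{-1}e^{-|z|^2/\eps^2}$. For $\xi>0$, {\it Liouville first passage percolation} (LFPP) is the random metric
$$
D_h^\eps(x,x'):=\inf_P\int_0^1 e^{\xi h^*_\eps(P(t))}|P'(t)|\,{\rm d}t,
$$
where $P$ runs over piecewise $C^1$ paths from $x$ to $x'$. Let $a_\eps$ be the median of the minimal length of a left-right crossing of $[0,1]^2$. By \cite{DG1}, $a_\eps=\eps^{1-\xi Q+o(1)}$ for some $Q=Q(\xi)>0$, and there is a unique $\xi_c\approx0.41$ such that $Q(\xi_c)=2$.

Ding and Gwynne \cite{DG3} proved that for every $\xi>0$, $a_\eps^{-1}D_h^\eps$ converges in probability to the Liouville quantum gravity metric $D_h$ in the {\it lower semicontinuous topology}. In this topology, $F_i\to F$ means that $\liminf F_i(u_i)\ge F(u)$ whenever $u_i\to u$ in $\C^2$, and that each $u$ has a sequence $u_i\to u$ with $F_i(u_i)\to F(u)$. This allows $F_i$ to have high and thin spikes, so it gives no upper bound on diameters. The question studied here is whether $a_\eps^{-1}D_h^\eps$ converges uniformly on compact sets.

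For $\xi<\xi_c$ the answer is yes \cite{DDDF,GM2}, even almost surely \cite{Dev}. For $\xi>\xi_c$ it is no, because $D_h$ takes infinite values \cite{DG1}. For $\xi=\xi_c$, the limit $D_h$ is continuous \cite{DG4}, and it is the local uniform limit of the normalised subcritical metrics as $\xi\uparrow\xi_c$ (Kavvadias \cite{Kav}). These two results concern metrics in which $\eps$ has already been sent to $0$. The question for LFPP itself was left open in \cite[Remark 1.10]{DG4}. {\bf In the rest of the paper, $\xi=\xi_c$ and $Q=2$.} We fix $R\ge1$ and let $U:=\overline{B(0,R)}$.

\begin{theorem}\label{t:main}
Let $g=h+f$, where $f$ is a bounded continuous function, possibly random. As $\eps\to0$,
$$
\Delta_\eps:=\sup_{x,x'\in U}\big|a_\eps^{-1}D_g^\eps(x,x')-D_g(x,x')\big|\longrightarrow0\qquad\mbox{in probability}.
$$
If $g=h$, the convergence holds in $L^p$ for all $0<p<2/\xi$.
\end{theorem}

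In particular, $(U,a_\eps^{-1}D^\eps_h)$ converges to $(U,D_h)$ in the Gromov--Hausdorff sense, and the $D_h$-diameter of $U$ has finite moments of all orders $0<p<2/\xi$. The latter fact extends to $\gamma=2$ the subcritical bound of \cite[Theorem 1.8]{DFGPS}. Theorem \ref{t:main} rests on a modulus of continuity which is uniform in $\eps$.

\begin{theorem}\label{t:modulus}
Let $0<\theta<\xi/4$ and
$$
H_\eps:=\sup_{x\ne x'\in U}\Big(\log\Big(e+\frac1{|x-x'|}\Big)\Big)^{\theta}a_\eps^{-1}D_h^\eps(x,x').
$$
Then $\sup_{0<\eps\le1/e}\e[H_\eps^p]<\infty$ for all $0<p<2/\xi$.
\end{theorem}

The range of $\theta$ is the one obtained for the limit $D_h$ in \cite[Theorem 1.7]{DG4}. Let us deduce the first theorem from the second.

\medskip
\noindent{\it Proof of Theorem \ref{t:main}}. Define $H'_\eps$ as $H_\eps$, with $g$ in place of $h$ and $R+1$ in place of $R$. Since $D_g^\eps\le e^{\xi\|f\|_\infty}D^\eps_h$, the family $(H'_\eps)$ is tight. Suppose that $\p(\Delta_{\eps_i}>\delta)>\delta$ for some $\delta>0$ and $\eps_i\to0$. Passing to a subsequence, we may assume that $F_i:=a_{\eps_i}^{-1}D_g^{\eps_i}\to D_g$ a.s.\ in the lower semicontinuous topology \cite[Theorem 1.3]{DG3}. Choose $t$ such that $\p(H'_{\eps_i}>t)<\delta/2$ for all $i$.

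With probability at least $\delta/2$, infinitely many $i$ satisfy both $\Delta_{\eps_i}>\delta$ and $H'_{\eps_i}\le t$. Along these indices, the $F_i$ are equicontinuous on $B(0,R+1)^2$ by the triangle inequality. Hence they converge to $D_g$ pointwise on $U^2$, and therefore uniformly. This is a contradiction.

If $g=h$, Theorem \ref{t:modulus} and Fatou's lemma show that $\Delta_\eps$ is bounded in $L^{p'}$ for every $p'<2/\xi$, which gives the convergence in $L^p$. $\Box$

\bigskip

The obstacle singled out in \cite{DG4} is that $a_\eps$ was not known precisely enough. Put
$$
L(n):=e^{(1-2\xi)n}a_{e^{-n}},\qquad n\in[1,\infty).
$$
It is shown in \cite[Theorem 1.11]{DG2} that $L(n)=n^{O(1)}$, and convergence of $L$ is conjectured there. Devlin \cite{Dev} obtained the analogous bound with $n^{o(1)}$ for subcritical parameters. We do not prove that $L$ converges, but the following estimate is sufficient. Here $\log^*n$ is the number of times the logarithm must be applied to $n$ to get below $1$.

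\begin{theorem}\label{t:constants}
There exist $C$ and $n_0$ such that $C^{-1}\le L(n)/L(j)\le C$ whenever $n\ge n_0$ and $2\log n\le j\le n$. Consequently, $|\log L(n)|=O(\log^*n)$.
\end{theorem}

Let us describe the method. The process
\begin{equation}\label{def:V}
V_k(z):=2k-h_{e^{-k}}(z)+h_1(z),\qquad k\ge0,
\end{equation}
behaves like a branching random walk in the boundary case, with the points of $U$ as rays. Going down to a point $z$ through nested annuli costs about
$$
\sum_k\frac{L(n-k)}{L(n)}\,e^{-\xi V_k(z)}\eta_k(z),\qquad n=\log\frac1\eps,
$$
for some light-tailed marks $\eta_k(z)$. This is a discounted tree sum in the sense of \cite{AB}. The minimum of $V_k$ is about $\frac34\log k$, so bounding each term by its maximum over $z$ gives a divergent series. The idea of \cite{AHS} is to sum over the levels of $V$ instead of the generations. The many-to-one formula shows that every ray has a local time at level $\ell$ which is at most polynomial in $\ell$, and that all marks at that level are at most $e^{b\ell}$, with $b$ small.

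The chaining of annuli, and the comparison of a mark with $V_k(z)$, already appear in \cite{DG4}. There, the time spent at low levels is estimated with Brownian bridges.

For Theorem \ref{t:constants}, we string together loops along a geodesic, as in \cite{DG2}. Instead of asking for a good annulus within a fixed range of scales around every point, we stop at the first good scale and show that late stopping is rare {\it as seen from the geodesic}. To do so we lower the field by a bump function, a device taken from \cite{GM2,DG3} which is in the spirit of \cite{BK}.

\bigskip

{\bf Open question 1}. Is $\Delta_\eps=(\log\frac1\eps)^{-\xi/4+o(1)}$ in probability when $g=h$?

\medskip

{\bf Open question 2}. Let the parameter of LFPP decrease to $\xi_c$ as $\eps\to0$. How fast must it do so for uniform convergence to persist?

\bigskip

Section \ref{s:many} contains the scaling relations and the many-to-one formula. Theorem \ref{t:modulus} is derived from Theorem \ref{t:constants} in Section \ref{s:modulus}, and Theorem \ref{t:constants} is proved in Section \ref{s:constants}. Two elementary lemmas are postponed to Appendix \ref{s:app}. We always write $\eps=e^{-n}$ with $n\ge1$ real. The constants $c,C$ may change between occurrences, but they never depend on $\eps$.

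\section{Scaling and many-to-one formula}\label{s:many}

Let $A(z;r,r'):=\{w:r<|w-z|<r'\}$. For a length metric $d$ and an annulus $A$, $d(\acr A)$ is the distance between the two boundary circles. We write $d(\aro A)$ for the infimum of the lengths of paths in $A$ which separate these circles.

\begin{fact}[{\cite[Theorem 1.8]{DG3}, \cite[Theorem 1.7]{DG4}}]\label{f:limit}
Almost surely, $D_h$ is a length metric which induces the Euclidean topology. The lengths of paths in a deterministic open set $O$ are determined by $h|_O$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$. For fixed $z$ and $r$, a.s.\ $D_h(z+r\,\cdot,z+r\,\cdot)=D_{h(z+r\cdot)+2\log r}$.
\end{fact}

The next fact is a weak form of the tail estimates of \cite[Section 4]{DG1}. These estimates give $c_0\exp(-c_1(\log t)^2/\log\log t)$ as a bound for the probability of exceeding $t>3$.

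\begin{fact}[\cite{DG1}]\label{f:moments}
For each annulus $A$ and each $q>0$, the variables $a_\eps^{-1}D_h^\eps(\aro A)$, $a_\eps^{-1}D_h^\eps(\acr A)$ and $a_\eps/D_h^\eps(\acr A)$ are bounded in $L^q$, uniformly in $\eps\le1/e$.
\end{fact}

Let $z\in\C$ and $r=e^{-k}$ with $0\le k\le n-1$. The field $\tilde h:=h(z+r\,\cdot)-h_r(z)$ has the law of $h$. A change of variables gives
\begin{equation}\label{scaling}
D^\eps_h(z+ru,z+rv)=re^{\xi h_r(z)}D^{\eps/r}_{\tilde h}(u,v),\qquad ra_{\eps/r}=\eps^{1-2\xi}r^{2\xi}L(n-k).
\end{equation}
Take $z=0$ and $k\le1$. The distance across $A(0;r,9r)$ lies between the distances across $A(0;1,3)$ and $A(0;\frac13,9)$. By Fact \ref{f:moments} it is of order $a_\eps$, and by \eqref{scaling} it is also of order $a_{\eps/r}$. Hence there is $C_0\ge1$ such that
\begin{equation}\label{regular}
L(s)\le C_0L(t)\qquad\mbox{for all }s,t\ge1\mbox{ with }|s-t|\le1.
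\end{equation}

For each integer $k\ge0$, choose a set $\Z_k\subset U$ with $\#\Z_k\le Ce^{2k}$, and for each $x\in U$ a point $x_k\in\Z_k$ with $|x-x_k|\le e^{-k}/100$. We think of $\Z_k$ as the $k$-th generation and of $(x_k)_{k\ge0}$ as a ray.

Recall that $t\mapsto h_{e^{-t}}(z)-h_1(z)$ is a standard Brownian motion. Thus $\p_{z,k}:=e^{2k-2V_k(z)}\cdot\p$ is a probability measure, under which $(V_i(z))_{i\le k}$ is a random walk with standard Gaussian steps. By the Cameron--Martin theorem, the law of $h$ under $\p_{z,k}$ is the law of $h+f_{z,k}$ under $\p$, where
\begin{equation}\label{def:f}
f_{z,k}(w)=2\log\frac{\max(|w-z|,1)}{\max(|w-z|,e^{-k})}+{\rm const}.
\end{equation}
Since $\p=e^{2V_k(z)-2k}\cdot\p_{z,k}$, we get the many-to-one bound: for any real $\ell$ and any events $E_z$,
\begin{equation}\label{many}
\p\big(\exists z\in\Z_k:\ V_k(z)\le\ell\mbox{ and }E_z\mbox{ occurs}\big)\le Ce^{2\ell}\max_{z\in\Z_k}\p_{z,k}(E_z).
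\end{equation}

\section{Proof of Theorem \ref{t:modulus}}\label{s:modulus}

We use Theorem \ref{t:constants} in the following form: for every $\delta>0$,
\begin{equation}\label{ratio}
\frac{L(n-k)}{L(n)}\le C_\delta(k+1)^\delta,\qquad0\le k\le n-1.
\end{equation}
For bounded $n$, this follows from \eqref{regular}. For large $n$, the ratio is bounded if $n-k\ge2\log n$. Otherwise $k\ge n/2$, and the ratio is at most $e^{C\log^*n}$.

\subsection{The marks}

Let $m:=\lfloor n\rfloor-1$. For $z\in\Z_k$ and $r=e^{-k}$, define
$$
\omega_k(z):=\sup_{|z'-z|\le r/50}|V_k(z')-V_k(z)|
$$
and, if $k\le m$,
$$
\eta_k(z):=\frac{D^\eps_h(\aro A(z;r,2r))+D^\eps_h(\acr A(z;\frac r{10},3r))+{\bf 1}_{\{k=m\}}\,r\sup_{B(z,3r)}e^{\xi h^*_\eps}}{ra_{\eps/r}\,e^{\xi h_r(z)}}.
$$
For $k>m$, we set $\eta_k(z):=0$. The marks are not independent of $V$, but the next lemma is an adequate substitute for independence.

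\begin{lemma}\label{l:marks}
For each $q>0$, there is $C_q$ such that for all $\eps\le1/e$, $k\ge0$, $z\in\Z_k$ and $t\ge1$,
$$
\p_{z,k}\big(\max(\eta_k(z),e^{\omega_k(z)})>t\big)\le C_qt^{-q}.
$$
\end{lemma}

\noindent{\it Proof}. We first prove the bound under $\p$. By \eqref{scaling} and Fact \ref{f:moments}, the first two terms of $\eta_k(z)$ have bounded moments. The third term is distributed as $a_{\eps'}^{-1}\sup_{B(0,3)}e^{\xi h^*_{\eps'}}$ for some $\eps'\in[e^{-2},e^{-1}]$. It has bounded moments by \eqref{regular} and Fernique's theorem. By scaling, $\omega_k(z)$ is at most the sum of two variables, each stochastically dominated by $\sup_{|u|\le1}|h_1(u)|$, which has a Gaussian tail.

Now add the function $f=f_{z,k}$ of \eqref{def:f} to $h$. It is constant on $\overline{B(z,r)}$, where it attains its maximum. The denominator of $\eta_k(z)$ is therefore multiplied by $e^{\xi f(z)}$, and the numerator by at most $e^{\xi f(z)}$. So $\eta_k(z)$ does not increase. As $f$ is $(2/r)$-Lipschitz, $\omega_k(z)$ increases by at most $1$. $\Box$

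\subsection{Local times along the rays}

\begin{proposition}\label{p:local}
Fix $\alpha\in(0,\frac14)$ and $b\in(0,\frac12)$. For $y\ge1$, let $Y_k:=V_k+y$. Outside an event of probability at most $Cye^{-2y}$, the following statements hold.
\begin{enumerate}[(i)]
\item For all $k\ge0$ and $z\in\Z_k$, $Y_k(z)\ge\alpha\log(k+1)$.
\item For all $k\ge0$ and $z\in\Z_k$, $\omega_k(z)\le Y_k(z)/2$ and $\eta_k(z)\le e^{bY_k(z)}$.
\item For all $x\in U$ and all integers $\ell\ge1$, $\#\{k\ge0:Y_k(x_k)\le\ell\}\le\ell^4$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof}. Let $E$ be the event that some pair $(k,z)$ satisfies the inequality in (i) but violates (ii). For such a pair, let $\ell\ge0$ be the integer part of $Y_k(z)$. Then $k+1\le e^{(\ell+1)/\alpha}$ and $\max(\eta_k(z),e^{\omega_k(z)})>e^{b\ell}$. By \eqref{many} and Lemma \ref{l:marks} with $q$ large,
$$
\p(E)\le C\sum_{\ell\ge0}e^{(\ell+1)/\alpha}\,e^{2(\ell+1-y)}\,e^{-qb\ell}\le Ce^{-2y}.
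$$

Suppose that $E$ does not occur and that (i) fails. Let $k$ be the first generation at which it fails, say at $z\in\Z_k$. As $Y_0=y$, we have $k\ge1$. For $i<k$, both (i) and (ii) hold at $z_i\in\Z_i$, so that $Y_i(z)\ge Y_i(z_i)-\omega_i(z_i)\ge0$. We sum over the integer part $\ell\in\mathbb Z$ of $Y_k(z)$. By \eqref{many} and Lemma \ref{l:walk} (i), this case has probability at most
$$
C\sum_{k\ge1}\ \sum_{\ell<\alpha\log(k+1)}e^{2(\ell-y)}\,\frac{y(1+|\ell|)}{k^{3/2}}\le Cye^{-2y}\sum_{k\ge1}\frac{\log(k+1)}{k^{3/2-2\alpha}}.
$$
The last series converges because $\alpha<1/4$.

Finally, suppose that (i) and (ii) hold and that (iii) fails for some $x$ and $\ell$. By (i), there is a largest $k$ with $Y_k(x_k)\le\ell$, and $k+1\le e^{\ell/\alpha}$. Put $z:=x_k$. For $i\le k$, we have $|z-x_i|\le e^{-i}/50$, so (ii) yields
$$
0\le Y_i(z)\le2Y_i(x_i).
$$
Thus the walk $(Y_i(z))_{i\le k}$ stays nonnegative, visits $[0,2\ell]$ more than $\ell^4$ times, and ends in $[0,\ell]$. By \eqref{many} and Lemma \ref{l:walk} (ii), this case has probability at most
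$$
C\sum_{\ell\ge1}e^{\ell/\alpha}\,e^{2(\ell-y)}\,e^{-c\ell^2}\le Ce^{-2y}.\qquad\Box
$$

\medskip

Given $\theta<\xi/4$, we choose $\alpha<1/4$ and small $b,\delta>0$ such that $\beta:=\xi-b-\delta/\alpha$ satisfies $\alpha\beta>\theta$. Consider the discounted tree sums
$$
\Xi:=\sup_{x\in U}\ \sup_{k\ge0}\ (k+1)^\theta\sum_{i\ge k}(i+1)^\delta e^{-\xi V_i(x_i)}\eta_i(x_i).
$$
Suppose that (i)--(iii) hold. By (i) and (ii), the $i$-th term is at most $e^{\xi y}e^{-\beta Y_i(x_i)}$. Grouping the terms by levels and using (i) and (iii), we get
$$
\sum_{i\ge k}e^{-\beta Y_i(x_i)}\le\sum_{\ell\ge\max(1,\alpha\log(k+1))}\ell^4e^{-\beta(\ell-1)}\le C(k+1)^{-\theta}.
$$
Hence $\p(\Xi>Ce^{\xi y})\le Cye^{-2y}$ for all $y\ge1$, and
\begin{equation}\label{Xi}
\sup_{\eps\le1/e}\e[\Xi^p]<\infty\qquad\mbox{for all }0<p<2/\xi.
\end{equation}

\subsection{From tree sums to distances}

Let $d:=a_\eps^{-1}D^\eps_h$ and $G:=\sup_{z\in U}e^{\xi h_1(z)}$. By \eqref{scaling} and \eqref{ratio}, for $i\le m$ and $z\in\Z_i$, the denominator of $\eta_i(z)$ divided by $a_\eps$ equals
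\begin{equation}\label{denominator}
\frac{L(n-i)}{L(n)}e^{\xi h_1(z)}e^{-\xi V_i(z)}\le CG(i+1)^\delta e^{-\xi V_i(z)}.
\end{equation}
For $x\in U$ and $i\le m$, take a path $\pi_i(x)$ around $A(x_i;e^{-i},2e^{-i})$ and a path $\sigma_i(x)$ across $A(x_i;e^{-i}/10,3e^{-i})$, each of length at most twice the infimum. The path $\sigma_i(x)$ meets $\pi_i(x)$, and it also meets $\pi_{i+1}(x)$ if $i<m$. Moreover, $x$ is joined to $\pi_m(x)$ by a segment in $B(x_m,3e^{-m})$, whose length is controlled by the third term of $\eta_m(x_m)$. By \eqref{denominator}, for $k\le m$, every point of $\pi_k(x)\cup\sigma_k(x)$ is within $d$-distance $CG\,\Xi\,(k+1)^{-\theta}$ of $x$.

Let $x,x'\in U$ satisfy $|x-x'|\le e^{-k}/2$. If $k\le m$, then $\sigma_k(x')$ starts in $B(x_k,e^{-k})$ and ends outside $B(x_k,2e^{-k})$, so it meets $\pi_k(x)$. Therefore
\begin{equation}\label{chain}
d(x,x')\le CG\,\Xi\,(k+1)^{-\theta}.
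\end{equation}
If $k>m$, the segment $[x,x']$ lies in $B(x_m,3e^{-m})$ and has $d$-length at most $Ce^{m-k}G\,\Xi\,(m+1)^{-\theta}$. So \eqref{chain} holds in this case too. When $|x-x'|>1/2$, we cut $[x,x']$ into a bounded number of pieces and use \eqref{chain} with $k=0$.

We have shown that $H_\eps\le CG\,\Xi$. Since $G$ has moments of all orders, \eqref{Xi} and H\"older's inequality complete the proof. $\Box$

\section{Proof of Theorem \ref{t:constants}}\label{s:constants}

The second assertion follows from the first by iterating the map $n\mapsto2\log n$ and using \eqref{regular}. For the first one, we need two known results.

\begin{fact}[{\cite[Lemma 2.2]{DG2}}]\label{f:local}
There are smooth probability densities $\kappa_\eps$, vanishing outside $B(0,\eps\log\frac1\eps)$, such that a.s.\ $h*\kappa_\eps-h^*_\eps\to0$ uniformly on compact sets.
\end{fact}

\begin{fact}[{\cite[Lemma 3.1]{GM1}, in the form of \cite[Lemma 2.1]{DG2}}]\label{f:annuli}
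For each $a>0$, there exist $p_a\in(\frac12,1)$ and $C_a$ with the following property. Let $z\in\C$, $r_0>0$ and $r_l=e^{3l}r_0$. For $0\le l<i$, let $N_l$ be an event of probability at least $p_a$ which is determined by the restriction of $h$ to $A(z;r_l,11r_l)$, modulo an additive constant. Then $\p(\bigcap_{l<i}N_l^c)\le C_ae^{-ai}$.
\end{fact}

We fix $a:=6\log C_0+14$, with $C_0$ as in \eqref{regular}. Let $n$ be large and $2\log n\le j\le n$. Set
$$
r_i:=e^{3i-(n-j)},\qquad I:=\max\{i:r_i\le1/100\},\qquad\Z:=r_0\mathbb Z^2\cap A(0;3.9,7.1).
$$
By \eqref{regular}, we may assume that $n-j$, and hence $I$, exceeds a large constant.

Let $\widehat D^\eps_h$ be LFPP built from $h*\kappa_\eps$ instead of $h^*_\eps$. We compare the two metrics
$$
d^{(1)}_h:=D_h,\qquad d^{(2)}_h:=\frac{\eps^{2\xi-1}}{L(j)}\widehat D^\eps_h=\frac{L(n)}{L(j)}\,a_\eps^{-1}\widehat D^\eps_h.
$$
By Fact \ref{f:limit} and \eqref{scaling}, their typical sizes near $z\in\Z$ at scale $r_i$ are
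$$
s^{(1)}(z,i):=r_i^{2\xi}e^{\xi h_{2r_i}(z)},\qquad s^{(2)}(z,i):=\frac{L(j+3i)}{L(j)}s^{(1)}(z,i).
$$
According to \eqref{regular},
\begin{equation}\label{sizes}
C_0^{-3i}\le s^{(2)}(z,i)/s^{(1)}(z,i)\le C_0^{3i}.
\end{equation}
The kernel $\kappa_\eps$ has range $\eps n\le r_0/n\le r_0/2$. So, for both metrics, lengths in an open set are determined by the field in its $(r_0/2)$-neighbourhood.

\subsection{Good scales}

Let $z\in\Z$, $0\le i\le I$ and $r=r_i$. Define
$$
A_1:=A(z;3r,4r),\qquad A_2:=A(z;6r,7r),\qquad A_3:=A(z;9r,10r).
$$
Let $\varphi:=\varphi_0((\cdot-z)/r)$, where $\varphi_0$ is a fixed smooth $[0,1]$-valued function, supported in $A(0;5,8)$ and equal to $1$ on $A(0;5.5,7.5)$. Its norm $\|\varphi\|_\nabla$ for the Dirichlet product $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$ does not depend on $z$ or $r$.

Let $\G$ be the $\sigma$-field generated by $h$ outside $B(z,2r)$. By the Markov property, $h=h^\circ+\mathfrak h$ in this disc, where $\mathfrak h$ is harmonic and $\G$-measurable, and $h^\circ$ is a zero-boundary free field independent of $\G$. For $M>1$, let $N(z,i)$ be the event that:
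\begin{enumerate}[(a)]
\item for both $(d,s)=(d^{(1)},s^{(1)}(z,i))$ and $(d,s)=(d^{(2)},s^{(2)}(z,i))$,
$$
d_h(\acr A_1)\ge s/M,\qquad d_h(\aro A_2)<Ms,\qquad d_h(\acr A_3)\ge s/M;
$$
\item $|\mathfrak h-\mathfrak h(z)|\le M$ on $B(z,3r/2)$;
\item $|(h,\varphi)_\nabla|\le M$.
\end{enumerate}
This event is $\G$-measurable. It is also determined by $h$ on $A(z;r,11r)$, modulo a constant. By scaling and Facts \ref{f:limit}, \ref{f:moments} and \ref{f:local}, we can fix $M$ such that $\p(N(z,i))\ge p_a$ for all large $n$, uniformly in $j,z,i$. Fact \ref{f:annuli} then gives
\begin{equation}\label{late}
\p(F(z,i))\le Ce^{-ai}\quad\mbox{for }0\le i\le I+1,\qquad\mbox{where }F(z,i):=\bigcap_{l<i}N(z,l)^c.
\end{equation}

\begin{lemma}\label{l:cond}
On $N(z,i)$, we have $\p(F(z,i)\mid\G)\le Ce^{-ai/2}$.
\end{lemma}

\noindent{\it Proof}. The event $F=F(z,i)$ is determined by $h$ on $B(z,r)$, modulo a constant. Let $\chi$ be a rescaled copy of a fixed smooth cutoff, equal to $1$ on $B(z,r)$ and supported in $B(z,5r/4)$. Put $g:=\chi\cdot(\mathfrak h-\mathfrak h(z))$. Then $\p(F\mid\G)=q(g)$, where for deterministic $u$, $q(u)$ is the probability that $F$ occurs for the field $h^\circ+u$.

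Under (b), the gradient estimate for harmonic functions gives $\|g\|_\nabla\le C$. If $u$ and $u'$ both have norm at most $C$, the Cameron--Martin theorem and the Cauchy--Schwarz inequality give
$$
q(u)^2\le e^{\|u-u'\|_\nabla^2}q(u')\le e^{4C^2}q(u').
$$
We average over $u'$ distributed as $g$, restricted to the event (b), which has probability at least $1/2$. This yields $q(u)^2\le2e^{4C^2}\p(F)$, and we conclude by \eqref{late}. $\Box$

\subsection{Late stopping is rare along a geodesic}

Let $d$ be either of the two metrics, and let $s=s(z,i)$ be the corresponding size. For a field $g$, put $T(g):=d_g(\acr A(0;2,9))$. Let $P$ be a path across $A(0;2,9)$ of $d_h$-length $T(h)$. It exists by compactness, and its endpoints lie outside all the discs $B(z,11r_i)$.

\begin{lemma}\label{l:geodesic}
For $0\le i\le I$,
$$
\e\Big[\frac1{T(h)}\sum_{z\in\Z}s(z,i)\,{\bf 1}_{\{P\cap B(z,r_0)\ne\emptyset\}}{\bf 1}_{N(z,i)\cap F(z,i)}\Big]\le Ce^{6i-ai/2}.
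$$
\end{lemma}

\noindent{\it Proof}. Fix $z$, and write $N=N(z,i)$ and $F=F(z,i)$. Define $T_3(g)$ and $T_9(g)$ as $T(g)$, but using only paths which avoid $\overline{B(z,3r)}$ and $\overline{B(z,9r)}$ respectively. Let
$$
W_z(g):=\frac{d_g(\acr A_3)}{T(g)}{\bf 1}_{\{T(g)<T_9(g)\}}.
$$
If $W_z(h)>0$, then $P$ meets $\overline{B(z,9r)}$, so it crosses $A_3$. As $z$ ranges over $\Z$, each point of the plane belongs to at most $Ce^{6i}$ of the annuli $A_3$. Hence
\begin{equation}\label{overlap}
\sum_{z\in\Z}W_z(h)\le Ce^{6i}.
\end{equation}
It therefore suffices to bound the expectation of the $z$-th term by $Ce^{-ai/2}\,\e[W_z(h)]$.

Let $K:=\frac2\xi\log M$ and $h':=h-K\varphi$. Passing from $d_h$ to $d_{h'}$ multiplies the length element by a factor which is at most $1$. This factor equals $M^{-2}$ on $A_2$, and it equals $1$ outside $A(z;4.5r,8.5r)$.

We claim that $T(h')=T_3(h')$ on $N$. By (a), there is a path $\pi$ around $A_2$ whose $d_{h'}$-length is less than $s/M$. Consider a path across $A(0;2,9)$ which meets $\overline{B(z,3r)}$. All its visits to this disc occur between its first and last visits to $\pi$. The portion between these two times crosses $A_1$, so its $d_{h'}$-length is at least $s/M$. Replacing that portion by a piece of $\pi$ shortens the path and avoids the disc, which proves the claim.

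If $P$ meets $B(z,r_0)$, then it crosses $A_2$, and so $T(h')<T(h)\le T_9(h)=T_9(h')$. Together with the claim, this gives
$$
\frac s{T(h)}{\bf 1}_{\{P\cap B(z,r_0)\ne\emptyset\}}{\bf 1}_N\le X:=\frac s{T_3(h')}{\bf 1}_{\{T_3(h')<T_9(h')\}}{\bf 1}_N.
$$
The variable $X$ is $\G$-measurable. By Lemma \ref{l:cond}, $\e[X{\bf 1}_F]\le Ce^{-ai/2}\,\e[X]$.

On $N$, we have $s\le M\,d_{h'}(\acr A_3)$. Using the claim again, and (c),
$$
X\le M\,W_z(h')\,{\bf 1}_{\{|(h,\varphi)_\nabla|\le M\}}.
$$
By the Cameron--Martin theorem, the expectation of the right-hand side is at most
$$
Me^{KM+K^2\|\varphi\|_\nabla^2/2}\,\e[W_z(h)].
$$
This is the required bound. $\Box$

\subsection{Comparison of the two metrics}

Let $E$ be the event that each $z\in\Z$ has an index $i\le I$ for which $N(z,i)$ occurs, and let $i(z)$ be the smallest one. Since $\#\Z\le Ce^{6I}$, \eqref{late} gives $\p(E^c)\le Ce^{-(a-6)I}$. This is less than $1/10$ because $I$ is large.

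Let $d'$ be the metric other than $d$, and work on $E$. Take a subpath $P'$ of $P$ which crosses the annulus $\{4\le|w|\le7\}$ and stays in it. It is covered by the discs $B(z,r_0)$, $z\in\Z$, which it meets. For each such $z$, (a) and \eqref{sizes} provide a path $\pi_z$ around $A(z;6r_{i(z)},7r_{i(z)})$ of $d'_h$-length at most $MC_0^{3i(z)}s(z,i(z))$.

These paths have Euclidean diameter at most $0.14$. By Lemma \ref{l:loops}, some of them form a connected set which meets both $B(0,5)$ and the complement of $B(0,6)$. Thus $d'_h(\acr A(0;5,6))$ is at most the sum of their lengths. As $\{i(z)=i\}=N(z,i)\cap F(z,i)$, Lemma \ref{l:geodesic} yields
$$
\e\Big[{\bf 1}_E\,\frac{d'_h(\acr A(0;5,6))}{d_h(\acr A(0;2,9))}\Big]\le C\sum_{i\ge0}C_0^{3i}e^{6i-ai/2}=C\sum_{i\ge0}e^{-i}.
$$
By Markov's inequality, with probability at least $4/5$,
\begin{equation}\label{compare}
d'_h(\acr A(0;5,6))\le C\,d_h(\acr A(0;2,9)).
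\end{equation}

By Facts \ref{f:limit}, \ref{f:moments} and \ref{f:local}, the distances across these two annuli, for $D_h$ and for $a_\eps^{-1}\widehat D^\eps_h$, all lie in a fixed compact subset of $(0,\infty)$ with probability at least $1/2$ when $n$ is large. This event intersects the event \eqref{compare}. Taking $d'=d^{(2)}$ gives $L(n)/L(j)\le C$, and taking $d=d^{(2)}$ gives $L(n)/L(j)\ge C^{-1}$. $\Box$

\appendix
\section{Estimates on random walks and a lemma on loops}\label{s:app}

\begin{lemma}\label{l:walk}
Let $(S_i)$ be a random walk with standard Gaussian steps and $S_0=y\ge1$. The constants below do not depend on $y$.
\begin{enumerate}[(i)]
\item For $k\ge1$ and $\ell\in\mathbb Z$,
$$
\p\Big(\min_{i<k}S_i\ge0,\ S_k\in[\ell,\ell+1)\Big)\le Cy(1+|\ell|)k^{-3/2}.
$$
\item For integers $\ell\ge1$, the walk visits $[0,2\ell]$ more than $\ell^4$ times before entering $(-\infty,0)$ with probability at most $e^{-c\ell^2}$.
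\end{enumerate}
\end{lemma}

\noindent{\it Proof}. (i) The ballot estimate \cite[Lemma 2.2]{AS} states that for $\ell'\ge0$,
$$
\p\Big(\min_{i\le k-1}S_i\ge0,\ S_{k-1}\in[\ell',\ell'+1)\Big)\le Cy(1+\ell')k^{-3/2}.
$$
(This is trivial for $k=1$.) From $[\ell',\ell'+1)$, the next step leads to $[\ell,\ell+1)$ with probability at most $Ce^{-c(\ell-\ell')^2}$. It remains to sum over $\ell'$.

(ii) From any point of $[0,2\ell]$, the walk is negative $\ell^2$ steps later with probability at least $\p(S_1-S_0<-2)>0$. Apply the strong Markov property at the visits numbered $1+l\ell^2$, for $0\le l<\ell^2$. $\Box$

\begin{lemma}\label{l:loops}
Let $(\pi_z)$ be a finite family of compact connected subsets of $\C$, and let $O_z$ be a bounded component of $\C\setminus\pi_z$. Suppose that the $O_z$ cover a connected set $\Gamma$. Then there is a subfamily which still covers $\Gamma$ and for which $\bigcup\pi_z$ is connected.
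\end{lemma}

\noindent{\it Proof}. Take a minimal subcover. No member contains another, and the intersection graph of the members is connected because $\Gamma$ is. It suffices to show that if two members $O,O'$ intersect, then so do the corresponding sets $\pi,\pi'$.

Suppose not. The connected set $O$ meets both $O'$ and its complement, so it meets $\partial O'\subset\pi'$. As $\pi'$ is connected and disjoint from $\pi$, we get $\pi'\subset O$. In the same way, $\pi\subset O'$. A point of $\pi\cup\pi'$ of maximal modulus then lies in a bounded open set whose boundary is contained in $\pi\cup\pi'$, which is impossible. $\Box$

\end{document}
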